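\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathfrak L}
\newcommand{\II}{\mathfrak I}
\newcommand{\JJ}{\mathfrak J}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hilb}{Hilb}

\title[Lower central series of GGS-groups]{The lower central series of GGS-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute all indices $|\gamma_n(G):\gamma_{n+1}(G)|$ and describe the subgroups $\gamma_n(G)$ recursively, for every GGS-group $G$ with non-constant defining tuple on the $p$-regular tree. This includes the Gupta--Sidki $p$-groups for all odd primes $p$ and solves a problem of Fern\'andez-Alcober, Garciarena and Noce. The lower central width is infinite if $G$ is periodic, and is $2$ or $3$ otherwise.
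\end{abstract}

\maketitle

\section{Introduction}

Groups acting on rooted trees are an important source of examples in the study of lower central series. The Grigorchuk group, for instance, has finite \emph{width}, meaning that the ranks of its lower central quotients are bounded, although it is not linear, cf.\ \cite{BG00}. Its best-known relatives for an odd prime $p$ are the Grigorchuk--Gupta--Sidki groups, or GGS-groups. Each of them is generated by two automorphisms $a$ and $b$ of the $p$-regular rooted tree and is specified by a tuple $\mathbf e=(e_1,\dots,e_{p-1})\in\F_p^{p-1}$. The tuple $(1,-1,0,\dots,0)$ gives the Gupta--Sidki $p$-group \cite{GS83}. Throughout, we assume that $\mathbf e$ is not constant. This excludes one group for each prime, the only one that is not regular branch.

The congruence quotients of GGS-groups were determined by Fern\'andez-Alcober and Zugadi-Reizabal \cite{FZ14}, and their derived series by Petschick \cite{Pet26}. Much less is known about the lower central series. For $p=3$, following partial results of Vieira \cite{Vie98}, Bartholdi \cite{Bar05} treated the Gupta--Sidki group, which has infinite width, and the Fabrykowski--Gupta group, which has width $2$. Bartholdi, Eick and Hartung \cite{BEH08} computed initial segments of the series for some small primes. Fern\'andez-Alcober, Garciarena and Noce \cite{FGN} determined the series for the groups \emph{of FG-type}, defined by $\sum e_i\neq0$ and $\sum ie_i\neq0$, and posed the problem of doing so for the remaining non-periodic regular branch GGS-groups. For these groups, Klopsch and Thillaisundaram \cite{KT} bounded the width by $4$, and by $3$ if $\mathbf e$ is not symmetric. On the periodic side, it is remarked in \cite{BG00} that the Gupta--Sidki groups do not have finite width. To our knowledge, however, the series has not been determined for any periodic GGS-group with $p\geq5$.

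We treat all of these groups, periodic or not. Let $f\in\F_p[x]$ be the polynomial of degree at most $p-2$ such that $f(i)=e_i$ for $i\in\{1,\dots,p-1\}$, and put
\[
d=\deg f,\qquad s=\text{the largest odd exponent occurring in }f.
\]
Then $1\leq d\leq p-2$. The number $s$ is defined unless $\mathbf e$ is \emph{symmetric}, i.e.\ unless $e_i=e_{p-i}$ for all $i$. \emph{For symmetric tuples, all terms and intervals involving $s$ are to be omitted.} We define two sequences by $\tau_1=\beta_1=1$ and
\begin{equation}\label{eq:weights}
(\tau_{k+1},\beta_{k+1})=
\begin{cases}
(\beta_k+d\tau_k,\ \beta_k+(p-1)\tau_k)&\text{if $G$ is periodic,}\\
(p\tau_k,\ \beta_k+d\tau_k)&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime, let $G$ be a GGS-group on the $p$-regular tree with non-constant defining tuple, and put $r_n=\log_p|\gamma_n(G):\gamma_{n+1}(G)|$.
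\begin{enumerate}
\item[(i)] If $G$ is periodic, then
\[
\sum_{n\geq1}r_nq^n=q+qQ_\infty+\sum_{k\geq1}q^{1+\beta_k}\bigl(q^{s\tau_k}-q^{d\tau_k}\bigr)Q_k,
\]
where $Q_k=\prod_{1\leq i<k}(1+q^{\tau_i}+\dots+q^{(p-1)\tau_i})$ for $k\in\N\cup\{\infty\}$.
\item[(ii)] If $G$ is not periodic, then $r_1=2$, and for $n\geq2$ the number $r_n-1$ counts how many of the intervals
\begin{align*}
I_k&=\bigl(2\beta_k+d\tau_k,\ 2\beta_k+(p-2)\tau_k\bigr],\\
J_k&=\bigl(2\beta_k+(s-1)\tau_k,\ 2\beta_k+s\tau_k\bigr],\qquad k\in\N,
\end{align*}
contain $n$.
\end{enumerate}
\end{theorem}

If $d$ is odd, then $s=d$ and the last sum in (i) vanishes. For $n\geq 2$, the rank $r_n$ is then the number of ways to write $n-1=\sum m_k\tau_k$ with digits $m_k\in\{0,\dots,p-1\}$. The coefficient of $x^{p-2}$ in $f$ is $-\sum ie_i$. So this applies to the Gupta--Sidki $p$-group, for which $d=p-2$ and
\[
\tau_1=1,\qquad\tau_2=p-1,\qquad\tau_{k+1}=(p-1)\tau_k+\tau_{k-1}.
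\]
The groups of FG-type are the non-periodic groups with $d=p-2$. For them the intervals $I_k$ are empty, and the $J_k$ are the intervals found in \cite[Theorem~A]{FGN}.

Unlike the derived series, the lower central series does not reproduce itself on passing to sections. It becomes self-similar once the generators are allowed to carry weights. In Section~\ref{sec:main} we define filtrations $(\Gamma_{k,n})_{n\in\N}$ of $G$ by giving the weights $\tau_k$ and $\beta_k$ to a pair of generators; in particular $\Gamma_{1,n}=\gamma_n(G)$. We also define embeddings $\psi_k\colon G\to G\wr\langle\sigma\rangle$, where $\sigma$ is a $p$-cycle. If $k=1$ or $G$ is periodic, $\psi_k$ is the usual decomposition into sections, and otherwise it is a conjugate of this map.

\begin{theorem}\label{thm:recursion}
Let $G$ be as above, let $k,n\in\N$ and let $g\in\gamma_3(\Stab_G(1))$. Then $g\in\Gamma_{k,n}$ if and only if
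\[
[\psi_k(g),\sigma,\overset{i}{\dots},\sigma]\in\Gamma_{k+1,\,n+i\tau_k}\times\overset{p}{\dots}\times\Gamma_{k+1,\,n+i\tau_k}
\]
for all $i\in\{0,\dots,p-1\}$.
\end{theorem}

Generators for $\Gamma_{k,n}$ modulo $\gamma_3(\Stab_G(1))$ are listed in Proposition~\ref{prop:top}.

There are several consequences. A non-periodic GGS-group has width $3$ if $s=1$ and $d\leq(p-3)/2$, and width $2$ otherwise (Corollary~\ref{cor:width}). Thus the bound $3$ of \cite{KT} is attained for every $p\geq5$, as computations reported there had suggested. For a periodic GGS-group, the associated Lie algebra has Gelfand--Kirillov dimension $\log p/\log\lambda>1$, where
\begin{equation}\label{eq:lambda}
\lambda=\tfrac12\Bigl(d+1+\sqrt{(d-1)^2+4(p-1)}\Bigr).
\end{equation}
For $p=3$ this is the value $\log3/\log(1+\sqrt2)$ of \cite{Bar05}. Furthermore, the lower central series of a periodic GGS-group equals its dimension series over $\F_p$, which gives a lower bound for the word growth (Corollary~\ref{cor:dimension}).

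Our starting point is the method of \cite{Pet26}. There the second derived subgroup is placed between the direct products of $p$ copies of $\gamma_3(G)$ and of $G'$. It thereby becomes a shift-invariant, or \emph{circulant}, subspace of $\F_p^p$. These subspaces form a single flag, so only one position in the flag has to be found, and self-similarity does the rest. We apply this to all terms of all the weighted series, and we use the flag once more to filter the sections. Several other ingredients have precedents. Comparison with $G\wr C_p$, and iterated commutators with a product of the two generators in the non-periodic case, are used in \cite{FGN}. Filtering wreath products by polynomial degree goes back to Kaloujnine \cite{Kal48}, and Lemma~\ref{lem:poly} is a variant of the theorem of Lazard and Leibman on polynomial sequences \cite{Laz54,Lei98}. Our Lie calculations take place in wreath products of Lie algebras as in Bartholdi's theory of self-similar Lie algebras \cite{Bar15}. Gradings by linearly recurrent weights appear there and in \cite{Bar05,Ptr06,SZ08}.

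Section~\ref{sec:prelim} collects what we need about GGS-groups and filtrations. In Section~\ref{sec:main} we first work modulo $\gamma_3(\Stab_G(1))$. We then prove Theorem~\ref{thm:recursion} and deduce Theorem~\ref{thm:main} and the corollaries.

\section{On GGS-groups and their filtrations}\label{sec:prelim}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and longer commutators are left-normed. For a group $K$, the subgroup generated by all $p$th powers is $K^p$. We use the Hall--Petresco formula in the form
\begin{equation}\label{eq:HP}
(gh)^p\equiv g^ph^p \pmod{(E')^p\gamma_p(E)},\qquad E=\langle g,h\rangle.
\end{equation}

\subsection{GGS-groups and circulant spaces}

Let $X=\F_p$ and let $\sigma$ be the permutation $x\mapsto x+1$. For a group $K$, we regard $K^X=K\times\dots\times K$ as a group of functions on $X$. In $K\wr\langle\sigma\rangle=K^X\rtimes\langle\sigma\rangle$ we have $g^\sigma(x)=g(x-1)$, and we put $\partial g=[g,\sigma]$ for $g\in K^X$. Given $g\in K$ and $\varphi\colon X\to\Z$, we write $g^\varphi\in K^X$ for the function $x\mapsto g^{\varphi(x)}$. If $g^p=1$, we also allow $\varphi$ to take values in $\F_p$. Then
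\[
\partial(g^\varphi)=g^{\Delta\varphi},\qquad\text{where }\Delta\varphi(x)=\varphi(x-1)-\varphi(x).
\]
The indicator function of $0\in X$ is denoted by $\delta$.

Every element of $R=\F_p^X$ is given by a unique polynomial of degree at most $p-1$. Let $R_i$ be the space of functions of degree at most $i$, with $R_i=0$ for $i<0$. The operator $\Delta$ kills the constants and lowers every positive degree by exactly one. Hence the shift-invariant subspaces of $R$ are precisely
\[
0\subset R_0\subset R_1\subset\dots\subset R_{p-1}=R.
\]
This is the flag of circulant spaces of \cite{Pet26}. The hyperplane $R_{p-2}=\Delta R$ consists of the functions whose values sum to zero. In $R$ we have $\deg\delta=p-1$ and $\Delta^{p-1}\delta=1$.

Put $e_0=0$ and view $\mathbf e$ as an element of $R$. The GGS-group $G=\langle a,b\rangle$ acts on the tree of finite words over $X$. Its generators have order $p$ and are defined by their decompositions into first level sections and root permutation,
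\[
\psi(a)=\sigma,\qquad\psi(b)=b^\delta a^{\mathbf e}=(b,a^{e_1},\dots,a^{e_{p-1}}).
\]
This gives an embedding $\psi\colon G\to G\wr\langle\sigma\rangle$. The group $G$ is periodic if and only if $\varepsilon=\sum e_i$ is zero \cite{Vov00}. Replacing $b$ by a non-trivial power multiplies $\mathbf e$ by a non-zero scalar and changes none of $G$, $d$ and $s$. So we assume that $\varepsilon\in\{0,1\}$. The function $\mathbf e-\varepsilon\delta$ lies in $R_{p-2}$ and agrees with $\mathbf e$ away from $0$, so it equals $f$. Therefore
\begin{equation}\label{eq:b}
\psi(b)=y^\delta a^f,\qquad\text{where }y=ba^\varepsilon.
\end{equation}
From now on we write
\[
H=\Stab_G(1)\qquad\text{and}\qquad N=\gamma_3(H).
\]
The following facts are \cite[Theorem~2.1 and Lemma~3.2]{FZ14}.

\begin{theorem}\label{thm:FZ}
The subgroup $H$ has index $p$ and is generated by the $p$ conjugates $b^{a^i}$. Furthermore, $|G:G'|=p^2$, $|G:\gamma_3(G)|=p^3$ and $\psi(N)=\gamma_3(G)^X$.
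\end{theorem}

In particular, $y$ and $a$ form a basis of $G/G'$, the commutator $c=[y,a]$ generates $G'/\gamma_3(G)$, and every coordinate projection maps $\psi(H)$ onto $G$. Taking the $y$-exponents of the sections modulo $G'$ gives a homomorphism $H\to R$ with $b\mapsto\delta$. It is onto, and $|H:H'|\leq p^p$. So it induces an isomorphism
\begin{equation}\label{eq:Hab}
H/H'\cong R.
\end{equation}

\subsection{Weighted lower central series}

A \emph{filtration} of a group $K$ is a chain of subgroups $K=K_1\geq K_2\geq\cdots$ with $[K_n,K_m]\leq K_{n+m}$ for all $n,m$. It is \emph{restricted} if also $K_n^p\leq K_{pn}$ for all $n$. The commutator turns $\gr K=\bigoplus K_n/K_{n+1}$ into a graded Lie ring. For $S\leq K$ we put
\[
\gr S=\bigoplus_n(S\cap K_n)K_{n+1}/K_{n+1},\qquad
\Hilb(S)=\sum_n\log_p|S\cap K_n:S\cap K_{n+1}|\,q^n,
\]
the latter when all $K/K_n$ are finite $p$-groups. If $S\leq\widetilde S$ are normal subgroups of $K$, then the coefficient of $q^n$ in $\Hilb(\widetilde S)-\Hilb(S)$ is
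\begin{equation}\label{eq:section}
\log_p|K_nS\cap\widetilde S:K_{n+1}S\cap\widetilde S|.
\end{equation}

Suppose that an element $t$ of an overgroup of $K$ normalises every $K_n$, and that $[K_n,t]\leq K_{n+\tau}$ for all $n$ and a fixed $\tau\in\N$. Put
\begin{equation}\label{eq:plus}
K_n^+=K_n\langle t\rangle\ \text{ for }n\leq\tau,\qquad K_n^+=K_n\ \text{ for }n>\tau.
\end{equation}
This is a filtration of $K\langle t\rangle$, since the generators of $K_n^+$ commute with those of $K_m^+$ modulo the normal subgroup $K_{n+m}$.

\begin{definition}
Let $t\in G$ be such that $G=\langle t,b\rangle$, and let $\tau,\beta\in\N$. The \emph{weighted lower central series} for the generators $(t,b)$ and the weights $(\tau,\beta)$ is the smallest filtration $(\Gamma_n)$ of $G$ with $t\in\Gamma_\tau$ and $b\in\Gamma_\beta$.
\end{definition}

For $\tau=\beta=1$ this is the lower central series.

\begin{lemma}\label{lem:weighted}
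Let $(\Gamma_n)$ be as above, and put $m=\min(\tau,\beta)$ and $M=\max(\tau,\beta)$.
\begin{enumerate}
\item[(i)] We have $\gamma_n(G)\leq\Gamma_n\leq\gamma_{\lceil n/M\rceil}(G)$, and $\gamma_j(G)\leq\Gamma_{M+(j-1)m}$ for $j\geq2$. In particular, $G/\Gamma_n$ is a finite $p$-group.
\item[(ii)] The Lie ring $\gr G$ is generated by $t\Gamma_{\tau+1}$ and $b\Gamma_{\beta+1}$.
\item[(iii)] We have $\Gamma_n^p\leq\Gamma_{n+(p-1)m}$ for all $n$.
\item[(iv)] We have $\gr\gamma_3(G)=\gamma_3(\gr G)$ and $\Hilb(G)-\Hilb(\gamma_3(G))=q^\tau+q^\beta+q^{\tau+\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The lower central series is the smallest of all filtrations, and $n\mapsto\gamma_{\lceil n/M\rceil}(G)$ is a filtration whose $M$th term is $G$. Moreover $G=\Gamma_m$, and $G'\leq\Gamma_{M+m}$ because $G'$ is normally generated by $[b,t]$.

(ii): Let $\Gamma_n^*\leq\Gamma_n$ be the preimage of the component of degree $n$ of the subring generated by the two classes. Then $(\Gamma_n^*)$ is a filtration with $t\in\Gamma_\tau^*$ and $b\in\Gamma_\beta^*$. By minimality it equals $(\Gamma_n)$.

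(iii): Put $W=\Gamma_{n+1}^p\Gamma_{n+(p-1)m}$. It suffices to show $\Gamma_n^p\leq W$ and to iterate. By \eqref{eq:HP},
\[
(hg)^p\equiv h^pg^p\pmod W\qquad\text{for }h\in G,\ g\in\Gamma_n.
\]
So we only need to consider generators of $\Gamma_n$ modulo $\Gamma_{n+1}$. Let $z\in\{t,b\}$ have weight $v$. By (ii), such generators are given by the elements $z$ with $v=n$ and the commutators $[z,g]$ with $v<n$ and $g\in\Gamma_{n-v}$. The $p$-group $G/\gamma_p(G)$ is regular and generated by elements of order $p$, so it has exponent $p$. Hence $z^p\in\gamma_p(G)\leq\Gamma_{v+(p-1)m}$, which deals with the first kind. For the second kind, $(z^p)^g=(z[z,g])^p\equiv z^p[z,g]^p$ gives $[z,g]^p\equiv[z^p,g]\equiv1$ modulo $W$.

(iv): By (iii), $\gr G$ is an $\F_p$-algebra. By (ii), it is spanned modulo $\gamma_3(\gr G)$ by three elements of degrees $\tau$, $\beta$ and $\tau+\beta$. The subspace $\gr\gamma_3(G)$ contains $\gamma_3(\gr G)$ and has codimension $3$, by (i) and Theorem~\ref{thm:FZ}.
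\end{proof}

\subsection{Filtrations of wreath products}

Let $(K_n)$ be a filtration of a group $K$ and let $\tau\in\N$. Define
\begin{equation}\label{eq:P}
P_n=\{g\in K^X\mid\partial^ig\in K_{n+i\tau}^X\text{ for all }i\geq0\}.
\end{equation}

\begin{lemma}\label{lem:poly}
The sets $P_n$ are $\sigma$-invariant subgroups. They form a filtration of $P=P_1$ with $[P_n,\sigma]\leq P_{n+\tau}$, so \eqref{eq:plus} gives a filtration $(P_n^+)$ of $P^+=P\langle\sigma\rangle$. If $(K_n)$ is restricted, then so is $(P_n^+)$.
\end{lemma}

\begin{proof}
Given a $\sigma$-invariant filtration $(M_n)$ of a subgroup of $K^X$, put
\[
\widehat M_n=\{g\in M_n\mid\partial g\in M_{n+\tau}\}.
\]
This is the preimage of the fixed points of $\sigma$ in $M_n/M_{n+\tau}$, hence a $\sigma$-invariant subgroup. For $g\in\widehat M_n$ and $h\in\widehat M_m$ we have
\[
[g,h]^\sigma=[g\,\partial g,\ h\,\partial h]\equiv[g,h]\pmod{M_{n+m+\tau}}.
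\]
So $(\widehat M_n)$ is a filtration of $\widehat M_1$. If $(M_n)$ is restricted, then \eqref{eq:HP} gives $(g^p)^\sigma=(g\,\partial g)^p\equiv g^p$ modulo $M_{pn+\tau}$, so $(\widehat M_n)$ is restricted.

Start from $(K_n^X)$, repeat this operation, and intersect the resulting filtrations. The outcome is $(P_n)$. The inclusion $[P_n,\sigma]\leq P_{n+\tau}$ holds by definition. Finally, if $(P_n)$ is restricted, $n\leq\tau$ and $g\in P_n$, then \eqref{eq:HP} and $\sigma^p=1$ give $(g\sigma^i)^p\in P_n^p\gamma_p(P_n^+)\leq P_{pn}^+$.
\end{proof}

For the rest of this subsection, assume that all $K/K_n$ are finite $p$-groups and that
\begin{equation}\label{eq:power}
K_n^p\leq K_{n+(p-1)\tau+1}\qquad\text{for all }n.
\end{equation}
Consider the $\F_p$-Lie algebra of formal sums $\sum_{i\geq0}\xi_iZ_i$ with $Z_i\in\gr K$, extended by an element $D$, where
\[
[\xi_iZ,\xi_j\widetilde Z]=\binom{i+j}{i}\xi_{i+j}[Z,\widetilde Z],\qquad[\xi_iZ,D]=\xi_{i-1}Z.
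\]
We read $\xi_i$ as $0$ for $i<0$. Note that the first bracket vanishes whenever $i,j<p\leq i+j$. For a subspace $V\subseteq\gr K$, let $\OO V$ be the span of all $\xi_iZ$ with $0\leq i<p$ and $Z\in V$. The \emph{symbol} of $g\in P_n$ in degree $n$ is
\[
\sum_{i\geq0}\xi_iZ_i,\qquad\text{where }Z_i=(\partial^ig)(0)\,K_{n+i\tau+1}\in K_{n+i\tau}/K_{n+i\tau+1}.
\]

\begin{lemma}\label{lem:symbol}
Under these assumptions, the following hold.
\begin{enumerate}
\item[(i)] Taking symbols, and sending the class of $\sigma$ in degree $\tau$ to $D$, defines an injective Lie homomorphism on $\gr P^+$. We use it to identify $\gr P^+$ with its image.
\item[(ii)] Let $g\in K_m$ have class $Z\in K_m/K_{m+1}$. Let $\varphi\colon X\to\Z$ reduce modulo $p$ to a function of degree $j$, where $j\tau<m$, and let $\ell\in\F_p^\times$ be the constant value of $\Delta^j\varphi$ modulo $p$. Then $g^\varphi\in P_{m-j\tau}$, with symbol $\ell\,\xi_jZ$.
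\item[(iii)] If $S\leq K_{(p-1)\tau+1}$, then $S^X\leq P$ and $\gr(S^X)=\OO\gr S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): The Lie ring $\gr P^+$ is the semidirect sum of $\gr P$ and the line spanned by the class of $\sigma$. This class acts on $\gr P$ as the derivation induced by $\partial$. Evaluation at $0$ induces a Lie homomorphism $\gr P\to\gr K$. By the Leibniz rule, the symbol map is therefore a Lie homomorphism.

Let $g\in P_n$. Since $\partial^{i+1}g$ takes values in $K_{n+i\tau+1}$, all values of $\partial^ig$ are congruent modulo this subgroup. So if the symbol of $g$ vanishes, then $g\in P_{n+1}$.

(ii): We have $\partial^i(g^\varphi)=g^{\Delta^i\varphi}$. For $i=j$ this gives the stated term, so we must show that it takes values in $K_{m+(i-j)\tau+1}$ for $i\neq j$. This is clear for $i<j$.

Let $I\leq\Z^X$ be the group of functions with sum zero. A function in $I$ that is divisible by $p$ lies in $pI$. Hence $\Delta^{j+1}\varphi\in pI$, and $\Delta^{p-1}I\subseteq pI$ because $\Delta^{p-1}R_{p-2}=0$. For $i>j$ it follows that $\Delta^i\varphi\in p^uI$, where $u=\lceil(i-j)/(p-1)\rceil$. By \eqref{eq:power}, we have $g^{p^u}\in K_{m+u(p-1)\tau+1}\leq K_{m+(i-j)\tau+1}$, as required.

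(iii): By (ii), we have $S^X\leq P$ and $\gr(S^X)\supseteq\OO\gr S$. If $K_m=1$ for some $m$, then both sides have $|S|^p$ elements and are equal. In general, apply this to $K/K_m$. Passing to this quotient just deletes the coefficients $Z_i$ of degree at least $m$ from a symbol. Since $m$ is arbitrary, every symbol of an element of $S^X$ lies in $\OO\gr S$.
\end{proof}

\section{The lower central series of GGS-groups}\label{sec:main}

Fix $k\in\N$ and abbreviate $\tau=\tau_k$ and $\beta=\beta_k$. Two cases run through this section.

\smallskip
\noindent\emph{Case 1}: $G$ is periodic or $k=1$. Then $\tau\leq\beta$. We put $t=a$ and $\psi_k=\psi$.

\smallskip
\noindent\emph{Case 2}: $G$ is not periodic and $k\geq2$. Then $\beta<\tau$. We put $t=y=ba$. Since $f\in R_{p-2}$, there is $\chi\in R$ with $\chi(0)=0$ and $\chi(x)-\chi(x+1)=f(x)$ for all $x$. Let $\psi_k$ be $\psi$ followed by conjugation by $a^\chi$. The element $a^\chi$ commutes with $y^\delta$ and $a^f$, and it conjugates $a^f\sigma$ to $\sigma$.

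\smallskip
By \eqref{eq:b} and Theorem~\ref{thm:FZ}, we obtain
\begin{equation}\label{eq:psik}
\psi_k(b)=y^\delta a^f,\qquad\psi_k(N)=\gamma_3(G)^X,\qquad
\psi_k(t)=\begin{cases}\sigma&\text{in Case 1,}\\y^\delta\sigma&\text{in Case 2.}\end{cases}
\end{equation}
Let $\Gamma_n=\Gamma_{k,n}$ be the weighted lower central series for the generators $(t,b)$ and the weights $(\tau,\beta)$. We write $\gr_k$ and $\Hilb_k$ for the objects formed with this filtration. Put
\[
b_j=[b,t,\overset{j}{\dots},t]\in H\cap\Gamma_{\beta+j\tau},\qquad\delta_j=\Delta^j\delta\in R,\qquad f_j=\Delta^jf\in R.
\]
Then $\deg\delta_j=p-1-j$ and $\deg f_j=d-j$, where a negative degree means that the function is zero. By \eqref{eq:psik}, the image of $\psi_k(b_j)$ in $(G/G')^X$ is $y^{\delta_j}a^{f_j}$. In view of \eqref{eq:Hab}, the elements $b_0,\dots,b_{p-1}$ form a basis of $H/H'$, and $b_j\in H'$ for $j\geq p$.

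Following \cite{Pet26}, we regard the normal subgroups of $G$ between $N$ and $H'$ as circulant spaces. Define a homomorphism $\theta\colon H'\to R$ by $\psi_k(g)\equiv c^{\theta(g)}$ modulo $\gamma_3(G)^X$. Its kernel is $N$, and
\begin{equation}\label{eq:theta}
\theta([g,t])=\Delta\theta(g),\qquad\theta([b_i,b_j])=\delta_if_j-\delta_jf_i.
\end{equation}
The group $H/N$ has class at most $2$ and is generated by elements of order $p$, so it has exponent $p$. From $b_j^t=b_jb_{j+1}$ we get
\begin{equation}\label{eq:conj}
[b_i,b_j]^t\equiv[b_i,b_j][b_{i+1},b_j][b_i,b_{j+1}][b_{i+1},b_{j+1}]\pmod N.
\end{equation}
For $m\geq0$, let $U_m$ be the span of all $\theta([b_i,b_j])$ with $i+j\geq m$. By \eqref{eq:conj} we have $\Delta U_m\subseteq U_{m+1}\subseteq U_m$, so $U_m$ is a member of the flag. The next lemma finds its position.

\begin{lemma}\label{lem:flag}
The following statements hold.
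\begin{enumerate}
\item[(i)] If $m>d$, then $U_m=R_{p-1+d-m}$.
\item[(ii)] If $m\leq d$, then $U_m=R$ when $\mathbf e$ is not symmetric and $m\leq s$, and $U_m=R_{p-2}$ otherwise.
\item[(iii)] In Case 1 we have $\theta(b_p)\in U_p$. In Case 2 we have $\deg\theta(b_p)=d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): By \eqref{eq:theta}, the degree of $\theta([b_i,b_j])$ is at most $p-1+d-i-j$. Conversely, $\theta([b_{d+1},b_0])=\delta_{d+1}f$ has degree exactly $p-2$, and $\Delta^{m-d-1}$ maps it into $U_m$.

(ii): By (i), the space $U_m$ contains $R_{p-2}$. So we have to decide whether all its generators have sum zero. Put $\nabla\varphi(x)=\varphi(x+1)-\varphi(x)$ and $\check f(x)=f(-x)$. The operator $\nabla$ is adjoint to $\Delta$, and the reflection $x\mapsto-x$ interchanges the two. Hence
\[
\sum_{x\in X}(\delta_if_j-\delta_jf_i)(x)=(\nabla^i\Delta^jf)(0)-(\nabla^j\Delta^if)(0)=\bigl(\nabla^i\Delta^j(f-\check f)\bigr)(0).
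\]
If $\mathbf e$ is symmetric, then $f=\check f$. Otherwise $f-\check f$ has degree $s$, so the sum is zero for $i+j>s$ and non-zero for $i+j=s$.

(iii): We use the Baer correspondence. With the addition $g+h=gh[g,h]^{-1/2}$, the group $H/N$ is an $\F_p$-vector space on which $t$ acts linearly. In this space $b_{j+1}=b_j(t-1)-\frac12[b_j,b_{j+1}]$, and therefore
\[
b_p=b(t-1)^p-\frac12\sum_{j=0}^{p-1}[b_j,b_{j+1}](t-1)^{p-1-j}.
\]
The map $\theta$ sends the $j$th summand into $U_{p+j}\subseteq U_p=R_{d-1}$. Since $t^p\in H$, the first term is $b(t^p-1)=[b,t^p]$. It is trivial in Case 1. In Case 2 we have $\psi_k(t^p)=(y,\dots,y)$, so $\theta([b,t^p])=-f$.
\end{proof}

\begin{proposition}\label{prop:top}
Let $H_n$ be the subgroup generated by $N$, the elements $b_j$ with $\beta+j\tau\geq n$, and the commutators $[b_i,b_j]$ with $2\beta+(i+j)\tau\geq n$. Then $\Gamma_nN=H_n\langle t\rangle$ for $n\leq\tau$, and $\Gamma_nN=H_n$ for $n>\tau$. Furthermore, $\Hilb_k(\gamma_3(G))-\Hilb_k(N)$ is the polynomial
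\[
F_k=q^{2\beta+s\tau}+
\begin{cases}
\displaystyle\sum_{j=2}^{p-1}q^{\beta+j\tau}+\sum_{j=d+1}^{p-1+d}q^{2\beta+j\tau}&\text{if $G$ is periodic,}\\[3ex]
\displaystyle\sum_{j=2}^{p+d}q^{\beta+j\tau}+\sum_{j=d+1}^{p-2}q^{2\beta+j\tau}&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
The group $H/N$ has class at most $2$ and is generated by the $b_j$. So $(H_n)$ is a filtration of $H$. By \eqref{eq:conj} and $b_j^t=b_jb_{j+1}$, it is $t$-invariant and satisfies $[H_n,t]\leq H_{n+\tau}$. Thus \eqref{eq:plus} gives a filtration $(H_n^+)$ of $G$, and $\Gamma_n\leq H_n^+$ by minimality. All generators of $H_n^+$ lie in $\Gamma_nN$, so $\Gamma_nN=H_n^+$. Since $t^p\in G'\leq\Gamma_{\tau+\beta}\leq H_{\tau+\beta}$, we also have $\Gamma_nN\cap H=H_n$ for all $n$.

We now apply \eqref{eq:section} along the chain $G>H>H'>N$. The quotient $G/H$ contributes $q^\tau$, and $H/H'$ contributes $\sum_{j=0}^{p-1}q^{\beta+j\tau}$.

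For $H'/N$, consider the subgroup obtained by omitting $b_0,\dots,b_{p-1}$ from the generators of $H_n$. It lies in $H'$ and contains $H_n'H_n^p$. The omitted generators are independent modulo $H'$, so this subgroup is $H_n\cap H'$. Hence
\[
\theta(H_n\cap H')=U_m+\langle\,\Delta^{j-p}\theta(b_p)\mid j\geq p,\ \beta+j\tau\geq n\,\rangle,
\]
where $m\geq0$ is minimal with $2\beta+m\tau\geq n$. Both summands belong to the flag. So $H'/N$ contributes $\sum_iq^{n_i}$, where $i\geq 0$ runs over the indices with $R_i\subseteq\theta(H')$, and $n_i$ is the largest $n$ with $R_i\subseteq\theta(H_n\cap H')$.

In Case 1, the second summand lies in the first, because $\Delta^{j-p}\theta(b_p)\in U_j$ and $j\geq m$. By Lemma~\ref{lem:flag},
\[
n_i=2\beta+(p-1+d-i)\tau\ \text{ for }i\leq p-2,\qquad n_{p-1}=2\beta+s\tau,
\]
and $i=p-1$ occurs only if $\mathbf e$ is not symmetric. In Case 2, the second summand affects only the indices $i\leq d$. Since $\tau>\beta$, it raises $n_i$ to $\beta+(p+d-i)\tau$ for these indices.

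Add the three contributions and subtract $q^\tau+q^\beta+q^{\tau+\beta}$, according to Lemma~\ref{lem:weighted}(iv). This gives the first formula for $F_k$ in Case 1 and the second in Case 2. For $\tau=\beta=1$ the two formulas agree, so the second also holds for non-periodic $G$ and $k=1$.
\end{proof}

We turn to the filtration induced on $N$. Write $\Lambda_n=\Gamma_{k+1,n}$ and $\LL=\gr_{k+1}G$. By \eqref{eq:weights}, the two weights defining $(\Lambda_n)$ are
\begin{equation}\label{eq:next}
\beta+d\tau\qquad\text{and}\qquad w=\max(\tau,\beta)+(p-1)\tau>\beta+d\tau.
\end{equation}
The generator of weight $w$ is $y$. The other generator is $a$ if $G$ is periodic, and $b=ya^{-1}$ if it is not. In either case $a\in\Lambda_{\beta+d\tau}$. Let $Y\in\LL$ be the class of $y$ in degree $w$. Let $A\in\LL$ be the class of $a$ in degree $\beta+d\tau$, multiplied by the non-zero constant $f_d$. By Lemma~\ref{lem:weighted}(ii), the elements $Y$ and $A$ generate $\LL$. We put $C=[Y,A]$.

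Let $(P_n)$ be the filtration \eqref{eq:P} formed from $(\Lambda_n)$ and $\tau$. Since $\beta+d\tau>\tau$, Lemma~\ref{lem:weighted}(iii) shows that \eqref{eq:power} holds. By Lemma~\ref{lem:symbol}(ii), the element $a^f$ lies in $P_\beta$ and has symbol $\xi_dA$, while $y^\delta$ lies in $P_{\max(\tau,\beta)}$ and has symbol $\xi_{p-1}Y$. Hence $\psi_k(t)\in P_\tau^+$ and $\psi_k(b)\in P_\beta^+$. By minimality,
\begin{equation}\label{eq:easy}
\psi_k(\Gamma_n)\leq P_n^+\qquad\text{for all }n.
\end{equation}
So $\psi_k$ induces a graded Lie homomorphism $\pi\colon\gr_kG\to\gr P^+$. Let $T$ and $B_j$ be the images under $\pi$ of the classes of $t$ and $b_j$, taken in degrees $\tau$ and $\beta+j\tau$. Then $B_{j+1}=[B_j,T]$, and
\begin{equation}\label{eq:symbols}
\begin{aligned}
&T=D, &&B_0=\xi_{p-1}Y+\xi_dA&&\text{in Case 1,}\\
&T=D+\xi_{p-1}Y,\quad&&B_0=\xi_dA&&\text{in Case 2.}
\end{aligned}
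\end{equation}
Since $\gamma_3(G)\leq\Lambda_w$, Lemmas~\ref{lem:symbol}(iii) and~\ref{lem:weighted}(iv) give $\psi_k(N)\leq P$ and
\begin{equation}\label{eq:grN}
\gr\psi_k(N)=\OO\gamma_3(\LL).
\end{equation}
The map $\pi$ need not be injective, but it produces all of \eqref{eq:grN} from elements of $N$.

\begin{proposition}\label{prop:onto}
We have $\pi(\gr_kN)=\OO\gamma_3(\LL)$.
\end{proposition}

\begin{proof}
The space $\JJ=\pi(\gr_kN)$ is an ideal of $\pi(\gr_kG)$, and it lies in $\OO\gamma_3(\LL)$ by \eqref{eq:grN}. Put
\[
\II=\{Z\in\LL\mid\xi_{p-1}Z\in\JJ\}.
\]
In both cases $[\xi_iZ,T]=\xi_{i-1}Z$ for $1\leq i\leq p-1$, so $\OO\II\subseteq\JJ$. It suffices to show that $\II$ is an ideal of $\LL$ containing $[C,A]$ and $[C,Y]$.

\smallskip
\noindent\emph{Case 1}: Here $B_j=\xi_{p-1-j}Y+\xi_{d-j}A$. Since $d\leq p-2$, we have
\[
[\xi_{p-1}Z,B_{p-1}]=\xi_{p-1}[Z,Y]\qquad\text{and}\qquad[\xi_{p-1}Z,B_d]=\xi_{p-1}[Z,A].
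\]
So $\II$ is an ideal. Next, $[B_{d+1},B_0]=\binom{p-2}{d}\xi_{p-2}C$, and the coefficient is non-zero. As $[b_{d+1},b_0,b_j]\in N$, the space $\JJ$ contains $[\xi_{p-2}C,B_j]$ for every $j$. For $j=d-1$ this element is $-\xi_{p-1}[C,A]$, so $[C,A]\in\II$. For $j=p-2$ it is $-\xi_{p-1}[C,Y]$ plus a multiple of $\xi_{p-2}[C,A]\in\JJ$, so $[C,Y]\in\II$.

\smallskip
\noindent\emph{Case 2}: Now $[\xi_0Z,T]=\xi_{p-1}[Z,Y]$, and \eqref{eq:symbols} gives
\[
B_j=\begin{cases}
\xi_{d-j}A&\text{for }0\leq j\leq d,\\
-\xi_{p+d-j}C&\text{for }d<j\leq p+d,\\
-\xi_{p-1}[C,Y]&\text{for }j=p+d+1.
\end{cases}
\]
In particular $[\xi_{p-1}Z,B_d]=\xi_{p-1}[Z,A]$. Together with the formula for $[\xi_0Z,T]$, this shows that $\II$ is an ideal. By Lemma~\ref{lem:flag}(iii) we have $\theta(b_{p+d+1})=\Delta^{d+1}\theta(b_p)=0$. Thus $b_{p+d+1}\in N$, and $[C,Y]\in\II$.

It remains to treat $[C,A]$. Put $m=2\beta+(2d+1)\tau$ and $g=[b_{d+1},b_d]\in\Gamma_m$. The class of $g$ maps to $[B_{d+1},B_d]=-\xi_{p-1}[C,A]$. However, $g$ does not lie in $N$, since $\theta(g)=\delta_{d+1}f_d$ has degree $p-2-d$. We correct it using
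\[
h=[b_{d+1},b_{d-1}]\in\Gamma_{m-\tau}.
\]
The class of $h$ maps to $[-\xi_{p-1}C,\xi_1A]=0$, so $\psi_k(h)\in P_{m-\tau+1}$. For $i\geq1$, the elements $h_i=[h,t,\overset{i}{\dots},t]$ therefore satisfy $h_i\in\Gamma_m$ and $\psi_k(h_i)\in P_{m+1}$. The function $\theta(h)=\delta_{d+1}f_{d-1}$ has degree exactly $p-1-d$, so the functions $\theta(h_i)=\Delta^i\theta(h)$ span $R_{p-2-d}$. Hence there is a product $\widetilde h$ of the $h_i$ with $g\widetilde h\in N\cap\Gamma_m$. The class of $g\widetilde h$ still maps to $-\xi_{p-1}[C,A]$, and so $[C,A]\in\II$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
Put $N_n=N\cap\psi_k^{-1}(P_n)$. We claim that
\begin{equation}\label{eq:equal}
N\cap\Gamma_n=N_n\qquad\text{for all }n.
\end{equation}
By \eqref{eq:easy} we have $N\cap\Gamma_n\leq N_n$. By \eqref{eq:grN} and Proposition~\ref{prop:onto} we have $N_n=(N\cap\Gamma_n)N_{n+1}$ for all $n$. Hence $N_n=(N\cap\Gamma_n)N_m$ for all $m\geq n$, and it is enough to show that $N_m\leq\Gamma_n$ for large $m$.

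Every coordinate projection maps $\psi_k(H)$ onto $G$. Take elements of $\psi_k(N)=\gamma_3(G)^X$ supported at a single coordinate and commute them $n$ times with elements of $\psi_k(H)$. This shows that
\[
\gamma_{n+3}(G)^X\leq\psi_k(\gamma_n(G))\leq\psi_k(\Gamma_n).
\]
On the other hand, $\psi_k(N_m)\leq\Lambda_m^X\leq\gamma_{n+3}(G)^X$ for large $m$, by Lemma~\ref{lem:weighted}(i). This proves \eqref{eq:equal}.

It remains to see that, for $g\in N$, the conditions with $i\leq p-1$ in \eqref{eq:P} already imply $\psi_k(g)\in P_n$. Suppose that they hold and that $\psi_k(g)\in P_l$ for some $l<n$. The coefficients of $\xi_0,\dots,\xi_{p-1}$ in the symbol of degree $l$ vanish by assumption, and the others vanish by \eqref{eq:grN}. So $\psi_k(g)\in P_{l+1}$. Since $\psi_k(g)\in P_1$, the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For homogeneous $Z\in\LL$, the symbol $\xi_iZ$ has degree $\deg Z-i\tau_k$. Put $E_k=\sum_{i=0}^{p-1}q^{-i\tau_k}$. By \eqref{eq:equal}, \eqref{eq:grN} and Lemma~\ref{lem:weighted}(iv), we have $\Hilb_k(N)=E_k\Hilb_{k+1}(\gamma_3(G))$. With Proposition~\ref{prop:top} this gives
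\[
\Hilb_k(\gamma_3(G))=F_k+E_k\Hilb_{k+1}(\gamma_3(G)).
\]
By \eqref{eq:next} and induction,
\begin{equation}\label{eq:sum}
(p-1)(\tau_1+\dots+\tau_{k-1})=\max(\tau_k,\beta_k)-1.
\end{equation}
All exponents in $\Hilb_k(\gamma_3(G))$ exceed $\tau_k+\beta_k$. So all exponents in the remainder term $E_1\cdots E_{k-1}\Hilb_k(\gamma_3(G))$ exceed $\min(\tau_k,\beta_k)$, which tends to infinity. Consequently
\begin{equation}\label{eq:series}
\sum_{n\geq1}r_nq^n=2q+q^2+\sum_{k\geq1}E_1\cdots E_{k-1}F_k.
\end{equation}

(i): By \eqref{eq:sum} we have $E_1\cdots E_{k-1}=q^{1-\beta_k}Q_k$. Using $\tau_{k+1}=\beta_k+d\tau_k$, we find
\begin{align*}
q^{-\beta_k}Q_kF_k&=q^{\beta_k+s\tau_k}Q_k+\bigl(Q_{k+1}-Q_k-q^{\tau_k}Q_k\bigr)+q^{\beta_k+d\tau_k}\bigl(Q_{k+1}-Q_k\bigr)\\
&=(1+q^{\tau_{k+1}})Q_{k+1}-(1+q^{\tau_k})Q_k+q^{\beta_k}\bigl(q^{s\tau_k}-q^{d\tau_k}\bigr)Q_k.
\end{align*}
Summed over $k$, the first two terms telescope to $Q_\infty-1-q$. Substituting this into \eqref{eq:series} gives the formula.

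(ii): Here $\tau_k=p^{k-1}$, so $E_1\cdots E_{k-1}=\sum_{i=0}^{\tau_k-1}q^{-i}$. Thus a term $q^v$ of $F_k$ adds $1$ to $r_n$ for each $n\in(v-\tau_k,v]$. The term $q^{2\beta_k+s\tau_k}$ gives the interval $J_k$, and the second sum in $F_k$ gives $I_k$. The first sum gives
\[
\bigl(\beta_k+\tau_k,\ \beta_k+(p+d)\tau_k\bigr]=\bigl(\beta_k+\tau_k,\ \beta_{k+1}+\tau_{k+1}\bigr].
\]
These last intervals partition the integers $n\geq3$.
\end{proof}

We write $u_n\asymp v_n$ if $u_n/v_n$ is bounded above and below by positive constants.

\begin{corollary}\label{cor:width}
Let $G$ be a GGS-group with non-constant defining tuple.
\begin{enumerate}
\item[(i)] If $G$ is periodic, then $\log_p|G:\gamma_{n+1}(G)|\asymp n^{\kappa}$, where $\kappa=\log p/\log\lambda>1$ and $\lambda$ is given by \eqref{eq:lambda}. In particular, $G$ has infinite width.
\item[(ii)] If $G$ is not periodic, then its width $\max_nr_n$ is $3$ if $\mathbf e$ is not symmetric, $s=1$ and $d\leq(p-3)/2$. In all other cases it is $2$.
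\end{enumerate}
\end{corollary}

\begin{proof}
(i): The recursion \eqref{eq:weights} is given by a positive matrix with characteristic polynomial $(x-d)(x-1)-(p-1)$. Its largest root is $\lambda$, and $1<\lambda<p$ because $d\leq p-2$. Hence $\tau_k\asymp\beta_k\asymp\lambda^k$. The $k$th summand in \eqref{eq:series} has non-negative coefficients, whose sum lies between $p^{k-1}$ and $2p^k$. Its exponents lie between $\tau_k$ and $2\beta_k+2p\tau_k$. So $r_1+\dots+r_n\asymp p^{\log n/\log\lambda}=n^\kappa$.

(ii): The intervals $I_k$ and $J_k$ are disjoint, since $s\leq d$, and both lie in $(2\beta_k,\,2\beta_k+(p-2)\tau_k]$. All intervals of larger index lie to the right of $2\beta_k+p\tau_k$, with one possible exception: for $s=1$ we have
\[
J_{k+1}=\bigl(2\beta_k+2d\tau_k,\ 2\beta_k+(2d+p)\tau_k\bigr].
\]
This interval does not meet $J_k$, and it meets $I_k$ if and only if $2d<p-2$. So no integer lies in three intervals, and some integer lies in two exactly under the stated condition. Since $r_1=2$, the result follows.
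\end{proof}

For example, the tuple $(0,1,\dots,p-2)$ has $f=x-1$ and defines a group of width $3$ for every $p\geq5$.

Finally, let $\varpi$ be the augmentation ideal of $\F_pG$. The dimension subgroups $G\cap(1+\varpi^n)$ form the smallest restricted filtration of $G$, cf.\ \cite{Jen41,Laz54}.

\begin{corollary}\label{cor:dimension}
Let $G$ be a periodic GGS-group. Then $\gamma_n(G)=G\cap(1+\varpi^n)$ for all $n$. Moreover, there is $\eta>0$ such that the ball of radius $n$ in $G$ has at least $\exp(\eta n^\alpha)$ elements, where $\alpha=\log p/\log(p\lambda)>1/2$.
\end{corollary}

\begin{proof}
Let $(\Omega_{k,n})_n$ be the smallest restricted filtration of $G$ with $a\in\Omega_{k,\tau_k}$ and $b\in\Omega_{k,\beta_k}$. Then $\Gamma_{k,n}\leq\Omega_{k,n}$, and we must prove equality for $k=1$.

Since $H^p\leq N$ and $a^p=1$, Proposition~\ref{prop:top} and \eqref{eq:HP} show that the filtration $(\Gamma_{k,n}N)_n$ is restricted. Hence
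\[
\Omega_{k,n}=\Gamma_{k,n}(\Omega_{k,n}\cap N).
\]
As $N\leq G'\leq\Gamma_{k,\tau_k+\beta_k}$, it follows that $\Omega_{k,n}=\Gamma_{k,n}$ for $n\leq\tau_k+\beta_k$.

Now suppose that $\Omega_{k+1,n}=\Gamma_{k+1,n}$ for all $n\leq m+(p-1)\tau_k$. Apply Lemma~\ref{lem:poly} to $(\Omega_{k+1,n})_n$ and $\tau_k$. This gives a restricted filtration whose terms contain the $P_n^+$. By minimality, its $n$th term contains $\psi(\Omega_{k,n})$. So for $g\in\Omega_{k,n}\cap N$, the function $\partial^i\psi(g)$ takes values in $\Omega_{k+1,n+i\tau_k}$. For $n\leq m$ and $i\leq p-1$ this group is $\Gamma_{k+1,n+i\tau_k}$, and Theorem~\ref{thm:recursion} gives $g\in\Gamma_{k,n}$. Thus $\Omega_{k,n}=\Gamma_{k,n}$ for all $n\leq m$.

Descending from $k$ to $1$ and using \eqref{eq:sum}, we obtain $\Omega_{1,n}=\Gamma_{1,n}$ for $n\leq\tau_k+1$. Since $k$ is arbitrary, the first assertion follows.

For the second we use Grigorchuk's argument \cite{Gri89}. The algebra $\F_pG/\varpi^{n+1}$ is spanned by the monomials of length at most $n$ in $a-1$ and $b-1$, and hence by the ball of radius $n$. Choose elements $g_1,\dots,g_u$ representing bases of the first $m$ quotients of the dimension series. By Corollary~\ref{cor:width} we have $u\asymp m^\kappa$. By Jennings' theorem \cite{Jen41}, the $2^u$ ordered products of distinct elements $g_i-1$ are linearly independent modulo $\varpi^{mu+1}$. So the ball of radius $mu\asymp m^{\kappa+1}$ has at least $2^u$ elements, and $\kappa/(\kappa+1)=\alpha$.
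\end{proof}

For the tuple $(1,2,\dots,p-1)$ we have $\lambda=1+\sqrt{p-1}$, so the exponent $\alpha$ tends to $2/3$ as $p$ grows.

\end{document}
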